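\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bmd}{d_{\rm BM}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Narrowing down the distance from $L_\infty$ to $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Banach--Mazur distance between $L_\infty[0,1]$ and $\ell_\infty$ is at least $7+4\sqrt3>13.92$ and less than $19.05$. We also show that the distance between $\ell_\infty\oplus L_\infty[0,1]$ and $\ell_\infty$ is exactly $9$.
\end{abstract}
\maketitle

\section{Introduction}

For Banach spaces $X$ and $Y$, write $\bmd(X,Y)=\inf\|T\|\|T^{-1}\|$, where $T$ runs through the isomorphisms of $X$ onto $Y$. All our spaces are real, and direct sums carry the maximum norm.

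Pe{\l}czy\'nski \cite{Pe58} showed by his decomposition method that this quantity is finite for $L_\infty=L_\infty[0,1]$ and $\ell_\infty$. Korpalski and Plebanek \cite{KP25} took up the question of its size and proved that
\[ 7.41<\bmd(L_\infty,\ell_\infty)\le(3+\sqrt2)^2\approx19.49. \]
Kania and Lewicki \cite{KL26} optimized the weights in their isomorphism and lowered the upper bound to $9+6\sqrt3\approx19.39$. We know of no later improvement at either end.

Both spaces are of the form $C(K)$. By the theorem of Amir \cite{Am65} and Cambern \cite{Ca67}, two nonisometric spaces of this form are at distance at least $2$. Exact distances have been found mainly for countable compacta. In particular, following the work of Candido and Galego \cite{CG13} and of Malec and Piasecki \cite{MP25}, Gergont and Piasecki \cite{GP26} computed $\bmd(c,C(K))$ for all $C(K)$ isomorphic to $c$.

In Section \ref{flb} we show that $\bmd(L_\infty(\lambda),\ell_\infty)\ge9$ for every probability measure $\lambda$ that is not purely atomic. This is sharp, since it gives
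\[ \bmd(\ell_\infty\oplus L_\infty,\ell_\infty)=9. \]
Thus one of the two halves of Pe{\l}czy\'nski's argument, for which the constant $9$ was recorded in \cite{KP25}, cannot be improved. In Section \ref{slb} we refine the method for the Lebesgue measure, and in Section \ref{ub} we construct a new isomorphism. Together they yield our main result,
\[ 13.92<7+4\sqrt3\le\bmd(L_\infty,\ell_\infty)<19.05. \]
In particular, the distance is not the constant $9+6\sqrt3$ produced by the decomposition method. We do not determine its exact value.

As in \cite{KP25}, the lower bounds come from studying the measures that represent an isomorphism $T$ and the action of $T^{-1}$ on $c_0$. The difference is that we use all the alternating products of the moduli $|T|$ and $|T^{-1}|$ at once. After scaling, these moduli can be viewed as the transitions of a Markov chain that loses mass at every step. If the distortion is too small, then the identities $TT^{-1}=I$ and $T^{-1}T=I$ force too much mass to return to its starting point. Occupation measures and first exits are borrowed from that theory, but no probabilistic result is needed.

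\section{Preliminaries}\label{p}

Let $\lambda$ be a probability measure that is not purely atomic. Put
\[ X=L_\infty(\lambda)=C(K),\qquad Y=\ell_\infty=C(\beta\omega),\qquad Z=X\oplus Y=C(L), \]
where $K$ is the Stone space of the measure algebra of $\lambda$ and $L$ is the disjoint union of $K$ and $\beta\omega$. We also regard $Z$ as an $L_\infty$-space, so that measurable sets modulo null sets correspond to clopen subsets of $L$. The unit vectors of $Y$ are denoted by $e_n$.

We use two classical facts. The space $X$ is $1$-injective, that is, operators into $X$ extend to any superspace with the same norm \cite[Section 4.3]{AK06}. Every bounded operator $V$ on $Z$ has a modulus $|V|$, the least operator with $\pm V\le|V|$, and $|V|$ has the same norm as $V$ \cite[Chapter IV, \S1]{Sc74}.

The identity of $Z$ is $I=I_X+I_Y$, where $I_X$ and $I_Y$ are the coordinate projections. Operators and functionals defined on $X$ or $Y$ are extended by zero to $Z$. Elements of $Z^*$ are Radon measures on $L$. \emph{Operators act on measures from the right}: we write $\mu V$ for $\mu\circ V$, and we use the same convention for operators defined only on measures.

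Suppose that $\bmd(X,Y)<t$, and put $z=1/t$. Choose an isomorphism $T:X\to Y$ with $\|T\|<t$ and $\|T^{-1}\|<1$, and let $A=zT$, $B=T^{-1}$. Then
\begin{equation}\label{AB}
AB=zI_Y,\qquad BA=zI_X.
\end{equation}
The positive operator $P=|A|+|B|$ on $Z$ has norm less than $1$, so we may define
\[ G=\sum_{n\ge0}P^n. \]
Call an operator $V$ on $Z$ \emph{dominated} if $|V|\le G$. Dominated operators form a convex set, and $V$ is dominated if and only if each of its four blocks with respect to $X\oplus Y$ is. Note that
\begin{equation}\label{GY}
I_YG=I_Y+|A|G.
\end{equation}
Hence, if $V$ is dominated, then so are $AV$ and $I_Y+AV$.

Let $\cA$ be the algebra of those $V$ for which $|V|$ is bounded by a multiple of a power of $G$. Our main tool is the following analogue of taking the diagonal of a triangular matrix.

\begin{lemma}\label{diag}
There are a closed set $D\subseteq L$ and a linear map $V\mapsto V^\circ$ from $\cA$ to the bounded operators on $Z^*$ such that
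\begin{enumerate}[(i)]
\item $D\supseteq\beta\omega\setminus\omega$, and $D\cap K$ is nowhere dense;
\item $0\le\mu V^\circ\le\mu V$ whenever $\mu\ge0$ and $V\ge0$;
\item $\mu I_X^\circ$ and $\mu I_Y^\circ$ are the restrictions of $\mu$ to $D\cap K$ and $D\cap\beta\omega$;
\item $(VW)^\circ=V^\circ W^\circ$ for all $V,W\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta>1$ with $\theta\|P\|<1$ and let $u_n=\sum_{r\ge0}\theta^rP^re_n$. Then $u_n\ge e_n$ and $Pu_n\le u_n/\theta$, and the partial sums of $\sum_nu_n$ are uniformly bounded. We can therefore choose positive numbers $\kappa_n\to\infty$ with $\sum_n\kappa_n\int I_Xu_n\,d\lambda<\infty$. Put
\[ H_{-1}=0,\qquad H_n=\sum_{i\le n}\kappa_iu_i. \]
Since $GH_n\le\frac{\theta}{\theta-1}H_n$, for every positive $V\in\cA$ there is a constant $C$ such that
\begin{equation}\label{H}
\|V\|\le C\quad\text{and}\quad VH_n\le CH_n\ \text{ for all }n.
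\end{equation}

For integers $k\ge1$ consider the measurable sets $E^k_n=\{H_n>k\}$ and $E^k=\bigcup_nE^k_n$. The sets $E^k$ decrease, and each contains all but finitely many points of $\omega$. By Markov's inequality, their parts in the measure space of $\lambda$ have measure tending to $0$. So the intersection $D$ of the corresponding clopen subsets of $L$ satisfies (i).

For $V\in\cA$ and $\varphi\in Z$ define, by a pointwise sum,
\[ V^{k,l}\varphi=\sum_{n\ge0}\chi_{E^k_n\setminus E^k_{n-1}}\cdot V\big(\chi_{E^l_n}\varphi\big). \]
Let $V\ge0$ and $\mu\ge0$. Then $0\le V^{k,l}\le V$, and $V^{k,l}$ decreases in $l$. The first $n$ with $H_n>k$ increases with $k$, so both $V^{k,l}+(1-\chi_{E^k})V$ and $(1-\chi_{E^k})V$ increase in $k$. Bounded monotone sequences of measures converge in norm. Hence the norm limits
\[ \mu V^{\infty,l}=\lim_k\mu V^{k,l},\qquad \mu V^\circ=\lim_l\mu V^{\infty,l} \]
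exist, and (ii) holds. By linearity the limits exist for all $\mu\in Z^*$ and $V\in\cA$. For $k\ge l$ we have $I_X^{k,l}=\chi_{E^k}I_X$ and $I_Y^{k,l}=\chi_{E^k}I_Y$, which gives (iii).

It is enough to check (iv) for positive $V,W$, tested on $\mu\ge0$ and $0\le\varphi\le1$. From $\chi_{E^l_n}W^{l,m}\varphi\le W(\chi_{E^m_n}\varphi)$ we get $V^{k,l}W^{l,m}\le(VW)^{k,m}$. Letting $k\to\infty$, we obtain
\[ \mu V^\circ W^{l,m}\le\mu V^{\infty,l}W^{l,m}\le\mu(VW)^{\infty,m}. \]
Letting $l\to\infty$ and then $m\to\infty$ gives $\mu V^\circ W^\circ\le\mu(VW)^\circ$.

For the converse, let $C$ satisfy \eqref{H} for both $V$ and $W$. We claim that for $r\ge l$
\[ W(\chi_{E^m_n}\varphi)\le\chi_{E^l_n}W^{r,m}\varphi+C\Big(\frac lm+\chi_{E^l\setminus E^r}+\frac{H_{n-1}}r\Big). \]
Outside $E^l_n$ the left side is at most $WH_n/m\le Cl/m$. On $E^l_n\setminus E^r$ and on $E^r_{n-1}$ it suffices that the left side is at most $C$. The remaining points lie in $E^l_n\cap(E^r\setminus E^r_{n-1})$, where it is at most $W^{r,m}\varphi$. This proves the claim.

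Apply $V$ to the claim and restrict to $E^k_n\setminus E^k_{n-1}$, where $VH_{n-1}\le Ck$. As $n$ is arbitrary, we get
\[ (VW)^{k,m}\varphi\le V^{k,l}W^{r,m}\varphi+C^2\Big(\frac lm+\frac kr\Big)+CV\chi_{E^l\setminus E^r}. \]
Now apply $\mu$ and let $r,k,m,l$ tend to infinity, in this order. The last term contributes at most $C(\mu V)(E^l\setminus D)$, which tends to $0$. Hence $\mu(VW)^\circ\le\mu V^\circ W^\circ$.
\end{proof}

Next we discard the measures that can be reached from $\omega$. Let
\[ \nu=\sum_{n\in\omega}2^{-n}\delta_nG, \]
and write $Z^*=\cN+\cE$, where $\cN=\{\mu:\mu\ll\nu\}$ and $\cE=\{\mu:\mu\perp\nu\}$. Since $\nu P\le\nu$, the space $\cN$ is invariant under $P$, hence under $G$. It is therefore invariant under $V$ and $V^\circ$ for all $V\in\cA$.

For $\mu\in\cE$ and $V\in\cA$, let $\mu V_0$ and $\mu V_1$ be the $\cE$-components of $\mu V$ and $\mu V^\circ$, respectively. The invariance of $\cN$ and Lemma \ref{diag} give the following rules, which we use without further comment.
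\begin{enumerate}[---]
\item The maps $V\mapsto V_0$ and $V\mapsto V_1$ are contractive algebra homomorphisms from $\cA$ to the operators on $\cE$.
\item If $V\ge0$, then $0\le V_1\le V_0$.
\item The operator $I_1$ restricts measures to $D$.
\item Every measure in $\cE_Y=\cE\cap Y^*$ vanishes on $\omega$. Thus it annihilates $c_0$ and is concentrated on $D$.
\end{enumerate}

Call $x\in K$ \emph{generic} if $x\notin D$ and $\nu(\{x\})=0$. For such $x$ we have $\delta_x\in\cE$ and $\delta_xI_1=0$. A nonempty open subset of $K$ without isolated points is uncountable, and $D\cap K$ is closed and nowhere dense. So generic points exist, and they are dense in $K$ if $\lambda$ is nonatomic. For a generic point $x$ put
\begin{equation}\label{m}
m_x=\sum_{n\ge1}\delta_x(P_0I_1)^n.
\end{equation}
This positive measure belongs to $\cE$ and is concentrated on $D$, and $\|m_x\|\le(1-\|P\|)^{-1}$.

\section{First lower bound}\label{flb}

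We keep the notation of Section \ref{p}. A pair $(s,\Sigma)$ is \emph{admissible} if $s\ge0$, the operator $\Sigma$ is dominated, and
\begin{equation}\label{adm}
(I_Y+sA)\,\Sigma\,(I_Y+sB)=sI_Y.
\end{equation}
A number $b$ is \emph{reachable} if a norm-continuous path of admissible pairs joins $(0,0)$ to some pair $(b,\Sigma)$. For both lower bounds we show that a small $t$ makes every positive number reachable, and that this is impossible.

\begin{lemma}\label{cont}
Let $b$ be reachable. Suppose that $\Sigma(s)$, $b\le s\le b'$, is a norm-continuous family of dominated operators such that
\[ (I_Y+sA)\,\Sigma(s)\,(I_Y+sB)=v(s)I_Y,\qquad v(s)>s. \]
Then every $s\in[b,b']$ is reachable.
\end{lemma}

\begin{proof}
The pairs $\big(s,\frac{s}{v(s)}\Sigma(s)\big)$ form a path of admissible pairs. It can be attached by a segment to a path witnessing that $b$ is reachable, because the operators $\Sigma$ with $(b,\Sigma)$ admissible form a convex set.
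\end{proof}

\begin{proposition}\label{key}
Let $b$ be reachable and let $x$ be generic. Then there are $f_x\in\cE_Y$ and $g_x\in\cE\cap X^*$ such that
\[ f_x=b(\delta_x-g_x)B_0,\qquad |f_x|+|g_x|\le m_x. \]
Consequently, the set of reachable numbers is bounded.
\end{proposition}

\begin{proof}
Fix an admissible pair $(s,\Sigma)$. For $\eta\in\cE_Y$ write
\[ \psi=(\eta+s\eta A_1)\Sigma_1=f+g,\qquad f\in Y^*,\ g\in X^*. \]
The measure $\psi$ is concentrated on $D$, as $\Sigma_1=\Sigma_1I_1$. Applying the homomorphism $V\mapsto V_1$ to \eqref{adm}, we get
\begin{equation}\label{k1}
f+sgB_1=s\eta.
\end{equation}
Since $g$ depends linearly on $\eta$, the formula
\[ \eta Q=\eta+g(B_0-B_1) \]
defines a bounded operator $Q$ on $\cE_Y$. It depends continuously on $(s,\Sigma)$, and it is the identity for the pair $(0,0)$. We shall bound $Q$ from below.

Put $\mu=t\,\eta QA_0$, so that $\mu B_0=\eta Q$ by \eqref{AB}. Then \eqref{k1} becomes
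\begin{equation}\label{k2}
f=s(\mu-g)B_0,
\end{equation}
and hence $fA_0=sz(\mu-g)$. Applying $A_1$ to \eqref{k1} gives $s\eta A_1=fA_1+szg$. Thus
\[ \eta=\mu B_0-g(B_0-B_1),\qquad s\eta A_1=sz\mu-f(A_0-A_1). \]
Let $\zeta=|\mu|P_0+sz|\mu|$. The map $V\mapsto V_0-V_1$ is positive and $\Sigma$ is dominated, so the last two identities imply that
\[ |\psi|\le\phi,\qquad\text{where }\phi=\big(\zeta+|\psi|(P_0-P_1)\big)G_1. \]
Using $G_1=I_1+G_1P_1$ and $P_1=P_1I_1$, we find that
\[ \phi=\zeta I_1+|\psi|(P_0-P_1)I_1+\phi P_1I_1\le\zeta I_1+\phi P_0I_1. \]
By iteration,
\begin{equation}\label{k3}
|\psi|\le\big(|\mu|P_0+sz|\mu|\big)I_1\sum_{n\ge0}(P_0I_1)^n.
\end{equation}
In particular,
\[ \|\eta\|\le\|\eta Q\|+\|\psi\|\le\Big(1+\frac{t+s}{1-\|P\|}\Big)\|\eta Q\|. \]

Now we use the standard method of continuity. Along a path of admissible pairs from $(0,0)$ to $(b,\Sigma)$ we have $\|\eta\|\le C\|\eta Q\|$ with a single constant $C$. Whenever $Q$ is invertible, therefore, so is every operator at distance less than $1/C$ from it. Since $Q$ is invertible at the start of the path, it is invertible at the end.

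For the final pair choose $\eta$ with $\eta Q=\delta_xB_0$. Then $\mu=\delta_x$. As $\delta_xI_1=0$, formulas \eqref{k2} and \eqref{k3} show that $f_x=f$ and $g_x=g$ are as required.

Finally, $f_xA_0=zb(\delta_x-g_x)$ and $g_x(\{x\})=0$. Hence $zb\le\|f_x\|\le(1-\|P\|)^{-1}$.
\end{proof}

\begin{theorem}\label{nine}
If a probability measure $\lambda$ is not purely atomic, then
\[ \bmd(L_\infty(\lambda),\ell_\infty)\ge9. \]
\end{theorem}

\begin{proof}
Otherwise we can take $1<t<9$ above. Since $(A+B)^2=zI$, the operator
\[ \Sigma=\sum_{n\ge0}(A+B)^n=\frac{I+A+B}{1-z} \]
is dominated, and
\[ (I_Y+sA)\,\Sigma\,(I_Y+sB)=\frac{t+2s+s^2}{t-1}\,I_Y. \]
The scalar on the right exceeds $s$ for every $s$, because $s^2-(t-3)s+t$ has discriminant $(t-1)(t-9)<0$. By Lemma \ref{cont}, every positive number is reachable. This contradicts Proposition \ref{key}.
\end{proof}

\section{Second lower bound}\label{slb}

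Now let $X=L_\infty[0,1]$. Generic points are then dense in $K$, and we can assemble the measures of Proposition \ref{key} into new dominated operators. These will give a better choice of $\Sigma$.

Throughout this section we suppose, aiming at a contradiction, that $\bmd(X,Y)<7+4\sqrt3$. We may then take
\[ 13<t<7+4\sqrt3<14. \]
Since $t^2-14t+1<0$, we have
\begin{equation}\label{Delta}
\Delta(b):=3b^2-(t-1)b+t>0\qquad\text{for all real }b.
\end{equation}

Fix a reachable number $b\in[0,4]$ and put $h=zb<1/3$. For each generic $x$ take $f_x,g_x$ from Proposition \ref{key}, and define
\[ c_x=\delta_x+\frac h{1-2h}\,g_x,\qquad \alpha_x=f_xA-f_xA_0,\qquad \beta_x=c_xB-c_xB_0. \]
Thus $\alpha_x\in\cN\cap X^*$, $\beta_x\in\cN\cap Y^*$ and $|f_x|+|c_x|\le\delta_x+m_x$. Moreover,
\begin{equation}\label{fA}
f_xA=h(\delta_x-g_x)+\alpha_x.
\end{equation}
By \eqref{m}, $m_x$ is the component of $(\delta_x+m_x)P$ that belongs to $\cE$ and is concentrated on $D$. Denote the complementary component by
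\[ \eps_x=(\delta_x+m_x)P-m_x\ge0. \]
Evaluating at the constant function $1$, we see that $\|\eps_x\|\le\|P\|$.

\begin{lemma}\label{rows}
For every generic point $x$,
\[ h\delta_x+|\alpha_x|+|\beta_x|\le\eps_x,\qquad \frac{2b}{1+b}\,|\delta_xB_0|\le m_x. \]
\end{lemma}

\begin{proof}
The measure
\[ f_xA+c_xB=(h\delta_x+\alpha_x+\beta_x)+(c_xB_0-hg_x) \]
has variation at most $(\delta_x+m_x)P=\eps_x+m_x$. The second bracket belongs to $\cE$ and is concentrated on $D$, while the first is orthogonal to every such measure. So the first bracket has variation at most $\eps_x$. Its three terms are mutually orthogonal, which proves the first inequality.

The measure $|\delta_xB_0|+|g_xB_0|$ is concentrated on $D$ and bounded by $(\delta_x+m_x)P_0$, so it is bounded by $m_x$. Therefore
\[ 2b|\delta_xB_0|\le b\big(|\delta_xB_0|+|g_xB_0|\big)+|f_x|\le(1+b)m_x.\qedhere \]
\end{proof}

Let $K'$ be the set of generic points. Restriction embeds $X=C(K)$ isometrically into $\ell_\infty(K')$. By $1$-injectivity this embedding has a left inverse $\Theta$ of norm one, and $\Theta$ is positive because $\Theta1=1$. A bounded family $\mu=(\mu_x)_{x\in K'}$ in $Z^*$ defines an operator
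\[ [\mu]:Z\to X,\qquad [\mu]\varphi=\Theta\big((\mu_x(\varphi))_{x\in K'}\big). \]
The assignment $\mu\mapsto[\mu]$ is linear and positive, $[\mu V]=[\mu]V$, and $[\delta]=I_X$.

Since $(\delta_x+m_x)(I-P)=\delta_x-\eps_x$, we have the first-exit decomposition
\begin{equation}\label{exit}
I_XG=[\delta+m]+[\eps]G.
\end{equation}
Consider the following operator on $X$; the two expressions agree by \eqref{fA}:
\begin{equation}\label{U}
U=I_X-[h\delta-\alpha+\beta](I_X+A)=(1-2h)[c]-[\beta-f]A.
\end{equation}

\begin{lemma}\label{crit}
The operator $U$ is invertible on $X$. If $|\mu_x|\le\delta_x+m_x+\eps_xI_Y$ for all $x\in K'$, then $U^{-1}[\mu]$ is dominated.
\end{lemma}

\begin{proof}
Put $M=[\eps](I_X+|A|)$ and $N=[\delta+m+\eps I_Y]$. Then $\|M\|\le\|P\|<1$, and $|I_X-U|\le M$ by Lemma \ref{rows}. Hence $U^{-1}$ is given by a Neumann series, and $|U^{-1}[\mu]|\le\sum_{n\ge0}M^nN$. By \eqref{GY} and \eqref{exit} we have $I_XG=N+MI_XG$, so this sum equals $I_XG$.
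\end{proof}

\begin{lemma}\label{blocks}
Put
\[ \rho=\frac{2b}{(1+b)(1-h)},\qquad \gamma=\frac{t-2b}{t-2b-1}. \]
\begin{enumerate}[(i)]
\item The operators $(1-h)^{-1}I_X$ and $\rho B$ are dominated.
\item There are a dominated operator $S:X\to X$ and an operator $R:Y\to Y$ such that
\[ (t-2b)ASB=\gamma I_Y+R \]
and $\gamma I_Y-\sigma R$ is dominated for every $\sigma\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{exit} and Lemma \ref{rows} we have $I_XG\ge I_X+hI_XG$, which gives the first assertion. By \eqref{U}, the operator $UB$ is defined by the family
\[ (1-2h)(\beta_x+c_xB_0)-z\beta_x+zf_x=(1-2h-z)\beta_x+(1-h)\delta_xB_0. \]
Here $\rho(1-h)=2b/(1+b)$ and, by \eqref{Delta},
\[ 0\le\rho(1-2h-z)=1-\frac{\Delta(b)}{(1+b)(t-b)}\le1. \]
So $\rho B=U^{-1}(\rho UB)$ is dominated, by Lemmas \ref{rows} and \ref{crit}.

(ii) By the same lemmas, $S=U^{-1}[c]$ and $W=U^{-1}[\beta-f]$ are dominated. From \eqref{U} we get $I_X=(1-2h)S-WA$. Multiplying by $A$ on the left and by $B$ on the right, we obtain
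\[ F:=(t-2b)ASB=I_Y+AW. \]
In particular, $F$ is dominated.

The measures $f_x$ and $c_xB_0$ annihilate $c_0$, so $Wy=SBy$ for $y\in c_0$. For such $y$ we thus have $Fy=y+Fy/(t-2b)$, that is, $Fy=\gamma y$. Hence $R=F-\gamma I_Y$ vanishes on $c_0$, and $\delta_nR\perp\delta_n$ for all $n\in\omega$. It follows that
\[ |\gamma\delta_n-\sigma\delta_nR|\le|\gamma\delta_n+\delta_nR|=|\delta_nF|\le\delta_nG\qquad(n\in\omega). \]
This means that $\gamma I_Y-\sigma R$ is dominated.
\end{proof}

\begin{theorem}\label{main}
\[ \bmd(L_\infty[0,1],\ell_\infty)\ge7+4\sqrt3. \]
\end{theorem}

\begin{proof}
We retain the assumptions and notation of this section. For $s\ge0$ let
\[ \tau=\min\Big\{1,\frac{t-2b}{s+s^2}\Big\},\qquad \sigma=\frac{\tau(s+s^2)}{t-2b}\in[0,1], \]
where $\tau=1$ for $s=0$. Define
\[ S(s)=\tau S+\frac{1-\tau}{1-h}I_X,\qquad \Sigma(s)=(\gamma I_Y-\sigma R)+\rho B+AS(s)+S(s). \]
The four summands of $\Sigma(s)$ are its four blocks. By Lemma \ref{blocks} each is dominated, so $\Sigma(s)$ is dominated. It depends continuously on $s$, and
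\[ (I_Y+sA)\,\Sigma(s)\,(I_Y+sB)=(\gamma+s\rho z)I_Y-\sigma R+(s+s^2)AS(s)B. \]
The terms containing $R$ cancel by the choice of $\sigma$. What remains is $I_Y$ multiplied by
\[ \gamma+\frac{2bs}{(1+b)(t-b)}+(s+s^2)\Big(\frac{\tau}{t-2b-1}+\frac{1-\tau}{t-b}\Big). \]
According as $\tau=1$ or $\tau<1$, this number is
\begin{align*}
v_1(b,s)&=1+\frac{1+s+s^2}{t-2b-1}+\frac{2bs}{(1+b)(t-b)}\qquad\text{or}\\
v_2(b,s)&=1+\frac2{t-2b-1}+\frac{b+s+s^2}{t-b}+\frac{2bs}{(1+b)(t-b)}.
\end{align*}

We claim that $v_1(b,b)>b$ and $v_2(b,b)>b$ for all $b\in[0,4]$. The first inequality follows from \eqref{Delta}, since
\[ v_1(b,b)-b=\frac{\Delta(b)}{t-2b-1}\Big(1-\frac b{(1+b)(t-b)}\Big). \]
Both $v_1$ and $v_2$ decrease in $t$, so we may estimate them from below by putting $t=14$. This gives
\begin{align*}
(14-b)\big(v_2(b,b)-b\big)&\ge2b^2-11b+13+\frac{15}{13-2b}+\frac4{2+2b}\\
&\ge-\frac{17}8+\frac{(\sqrt{15}+2)^2}{15}>0.
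\end{align*}
Here we minimized the quadratic and applied the Cauchy--Schwarz inequality to the two fractions. The claim is proved.

By compactness there is $r>0$ such that $v_1(b,s)>s$ and $v_2(b,s)>s$ whenever $0\le b\le4$ and $b\le s\le b+r$. By Lemma \ref{cont}, if $b\in[0,4]$ is reachable, then so is every point of $[b,b+r]$. Starting from $0$, we conclude in finitely many steps that $4$ is reachable.

Now take $b=4$. Putting $t=14$ again, we get for all $s\ge0$
\begin{align*}
v_1(4,s)-s&\ge0.2s^2-0.64s+1.2>0,\\
v_2(4,s)-s&\ge0.1s^2-0.74s+1.8>0,
\end{align*}
as both discriminants are negative. By Lemma \ref{cont}, every $s\ge4$ is reachable. This contradicts Proposition \ref{key}.
\end{proof}

\section{Upper bound}\label{ub}

In this section $X=L_\infty[0,1]$ and $Y=\ell_\infty$, and no other earlier notation is needed. We identify $X\oplus X$ isometrically with $X$, and finite powers of $Y$ with $Y$. Taking averages over dyadic intervals defines an isometric embedding $j:X\to Y$. By $1$-injectivity there is $q:Y\to X$ of norm one with $qj=I_X$.

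The first lemma is one step of Pe{\l}czy\'nski's decomposition, with weights inserted as in \cite{KP25} and \cite{KL26}.

\begin{lemma}\label{absorb}
For $a,c>0$, the formula
\[ \Phi_{a,c}(w,v)=j(w,aqv)+c(v-jqv) \]
defines an isomorphism of $X\oplus Y$ onto $Y$, and
\[ \|\Phi_{a,c}(w,v)\|\le\max\{\|w\|,a\|v\|\}+2c\|v\|. \]
If $\|\Phi_{a,c}(w,v)\|\le1$, then $\|w\|\le1$ and $\|v\|\le1/a+2/c$.
\end{lemma}

\begin{proof}
The first estimate is clear. Given $y\in Y$, write $qy=(x_1,x_2)$. The equation $\Phi_{a,c}(w,v)=y$ is equivalent to
\[ w=x_1,\qquad aqv=x_2,\qquad c(v-jqv)=y-jqy. \]
Its only solution is $w=x_1$, $v=jx_2/a+(y-jqy)/c$.
\end{proof}

\begin{corollary}
$\bmd(\ell_\infty\oplus L_\infty[0,1],\ell_\infty)=9$, and the distance is attained.
\end{corollary}

\begin{proof}
We have $\|\Phi_{3,3}\|\le9$ and $\|\Phi_{3,3}^{-1}\|\le1$. The reverse inequality is Theorem \ref{nine}, applied to a measure with a Lebesgue part and infinitely many atoms.
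\end{proof}

To get below $9+6\sqrt3$ we add an ingredient that is absent from the abstract decomposition method. It is the familiar coboundary operator together with its averaging homotopy.

\begin{lemma}\label{cob}
There are operators $p,d:X\to Y$ and $i,\partial:Y\to X$ such that $\|d\|\le2$, the other three have norm at most $1$, and
\[ pi=I_Y,\qquad \partial d=I_X-ip,\qquad di=0,\qquad p\partial=0. \]
\end{lemma}

\begin{proof}
Identify $X$ with $L_\infty(\omega\times[0,1])$, and put
\[ px(n)=\int_0^1x(n,r)\,dr,\qquad iv(n,r)=v(n). \]
Let $\Lambda$ consist of those $u\in L_\infty(\omega\times[0,1]^2)$ with $u(n,r,s)=-u(n,s,r)$. Define $d':X\to\Lambda$ and $\partial':\Lambda\to X$ by
\[ d'x(n,r,s)=x(n,r)-x(n,s),\qquad \partial'u(n,r)=\int_0^1u(n,r,s)\,ds. \]
Then $\partial'd'=I_X-ip$ and $d'i=0$, while $p\partial'=0$ by Fubini's theorem. Restriction to the set $\{r<s\}$ shows that $\Lambda$ is isometric to $X$. So there are norm-one operators $j':\Lambda\to Y$ and $q':Y\to\Lambda$ with $q'j'=I_\Lambda$. Take $d=j'd'$ and $\partial=\partial'q'$.
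\end{proof}

\begin{theorem}\label{upper}
\[ \bmd(L_\infty[0,1],\ell_\infty)<19.05. \]
\end{theorem}

\begin{proof}
For $x\in X$ write
\[ px=(v_1,v_2,v_3)\in Y\oplus Y\oplus Y,\qquad u=x-ipx\in\ker p. \]
The map $x\mapsto(u,v_1,v_2,v_3)$ is a bijection of $X$ onto $\ker p\times Y^3$. Put
\begin{equation}\label{wy}
w=3.25\,u-3.6\,\partial v_2+1.6\,iv_1,\qquad y=6.21\,v_2+6.42\,du.
\end{equation}
With $a=11.7$ and $c=3.675$, define
\[ T:X\to Y\oplus Y,\qquad Tx=\big(y,\Phi_{a,c}(w,v_3)\big). \]

Let $\|x\|\le1$. Then $\|u\|\le2$ and $\|du\|=\|dx\|\le2$. Hence $\|w\|\le11.7$ and $\|y\|\le19.05$. By Lemma \ref{absorb},
\[ \|\Phi_{a,c}(w,v_3)\|\le11.7+2\cdot3.675=19.05. \]
Thus $\|T\|\le19.05$.

To invert $T$, we solve \eqref{wy} for arbitrary $w\in X$ and $y\in Y$. By Lemma \ref{cob}, a solution must satisfy
\[ pw=1.6\,v_1,\qquad w-ipw=3.25\,u-3.6\,\partial v_2,\qquad \partial y=6.21\,\partial v_2+6.42\,u. \]
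With $N=3.25\cdot6.21+3.6\cdot6.42=43.2945$, this forces
\[ v_1=\frac{pw}{1.6},\qquad u=\frac{6.21(w-ipw)+3.6\,\partial y}{N},\qquad v_2=\frac{y-6.42\,du}{6.21}. \]
Conversely, this $u$ lies in $\ker p$, so $\partial du=u$, and substitution shows that \eqref{wy} holds. Together with Lemma \ref{absorb}, this proves that $T$ is bijective.

Finally, let $\|Tx\|\le1$. Then $\|y\|\le1$, and Lemma \ref{absorb} gives $\|w\|\le1$ and
\[ \|v_3\|\le\frac1{11.7}+\frac2{3.675}<0.6297. \]
From the formulas above and $di=0$ we get $\|v_1\|\le0.625$ and
\[ \|u\|\le\frac{16.02}{N}<0.3701,\qquad \|du\|\le\frac{2(6.21+3.6)}{N}<0.4532. \]
Consequently,
\[ \|v_2\|\le\frac{1+6.42\cdot0.4532}{6.21}<0.6297. \]
Therefore $\|x\|\le\|u\|+\max_k\|v_k\|\le0.9998$, and $\|T\|\|T^{-1}\|<19.05$.
\end{proof}

The coefficients in \eqref{wy} were rounded to make the verification easy, and we do not claim that the construction is optimal. Nor do we know whether Theorem \ref{main} is sharp. The exact value of $\bmd(L_\infty,\ell_\infty)$ within $[7+4\sqrt3,\,19.05)$ remains open.

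Since Lemma \ref{cob} relies on Fubini's theorem, our argument also does not decide whether $9+6\sqrt3$ is the best constant in the general theorem of \cite{KL26}. That theorem concerns any two spaces that are isometric to their squares and to $1$-complemented subspaces of each other.

\end{document}
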